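\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cl}{\mathcal{L}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\co}{\operatorname{Co}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\lead}[1]{\par\smallskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[Noncomplemented lattices are nonevasive in three rounds]
{Order complexes of noncomplemented lattices\\are nonevasive in three rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of D.N.~Kozlov,
\cite[Theorem 2.4]{Ko97}, that the proper part of a finite lattice, with the
complements of one element removed, has a nonevasive order complex. Two rounds
of questions locate an element about which one never needs to ask.
\end{abstract}

\maketitle

\section{Introduction}

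The complementation formula of H.H.~Crapo, \cite[Theorem 3]{Cr}, implies that
$\mu(\hat 0,\hat 1)=0$ in a finite lattice in which some element has no
complement. The topological reasons for this were found in stages.
K.~Baclawski, \cite[Corollary 6.3]{Ba77}, proved that {\it the proper part of
such a lattice is acyclic}, and A.~Bj\"orner, \cite[Theorem 3.3]{Bj81}, that
{\it it is contractible}. Bj\"orner and J.W.~Walker extended contractibility
to a class of posets in \cite[Theorem 3.2]{BW}.

D.N.~Kozlov, \cite{Ko97,Ko98}, then showed that {\it the proper part of any
finite lattice becomes nonevasive when the complements of one of its elements
$x$ are removed}. The argument in \cite{Ko97} is an induction which removes
atoms and coatoms, and which has to recognize each link and each deletion as
coming from a smaller lattice. Kozlov conjectured that the posets of Bj\"orner
and Walker are nonevasive too, and this was proved by J.D.~Farley,
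\cite[Corollary 15]{Fa}, also by induction.

The shortest earlier argument known to us is that of Baclawski,
\cite[Theorem 26]{Ba12}, which we describe in the form given to it in
\cite[Theorem 8]{Fa}. One sets aside the elements $w$ with $x\land w=\hat 0$.
For each chain $w_1<\dots<w_n$ of these, one considers the poset of all other
elements that extend the chain, and defines on it an order-preserving map,
piecewise, by $t\mapsto t\land x$ and $t\mapsto t\land(w_i\lor x)$. Three
general results finish the proof: a criterion for dismantlability,
\cite[Theorem 4.1]{BB}, the nonevasiveness of dismantlable posets, and a rule
for assembling nonevasive complexes, \cite[Corollary 14]{Ba12}.

The aim of this note is to show that the map and all three general results can
be dispensed with. Nonevasiveness means that one can recognize a chain without
asking about every element, and we simply name the element to be left out. It
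is $(a\lor x)\land b$, where $a$ and $b$ are found in two rounds of questions.
Checking this takes a few lines. It needs no induction on the lattice and no
auxiliary lattices or posets.

Our first round is the splitting used by Baclawski and Farley, and expressions
of the form $(a\lor x)\land b$ occur in \cite{BW} and \cite{Fa}. The choice of
$b$ is modelled on the usual collapse along a closure operator, see
\cite[Theorem 2.1 and Remark 2.2]{Ko06}. Our contribution is the observation
that this one further choice already yields a cone point. The same observation
gives a short proof of Farley's theorem, which we include at the end.

\section{The theorem}

All posets and simplicial complexes are finite, and every complex contains the
empty face. For a complex $\Delta$ and an element $v$ we put
$\dl_\Delta(v)=\{\sigma\in\Delta\mid v\notin\sigma\}$ and
$\lk_\Delta(v)=\{\sigma\in\dl_\Delta(v)\mid\sigma\cup\{v\}\in\Delta\}$.

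\begin{df}
The chains of a poset $Q$ form a simplicial complex $\Delta(Q)$, called its
{\bf order complex}.
\end{df}

For a lattice $\cl$ with least element $\hat 0$ and greatest element $\hat 1$
we set $\bar\cl=\cl\setminus\{\hat 0,\hat 1\}$. The complements of $x\in\cl$
form the set
$\co(x)=\{y\in\cl\mid x\land y=\hat 0,\ x\lor y=\hat 1\}$.

\begin{df}
A complex is {\bf collapsible} if a single point can be reached from it by
repeatedly removing a pair of nonempty faces $\sigma\subsetneq\tau$, where
$\tau$ is the only face properly containing $\sigma$.
\end{df}

\begin{df}\label{nev}
The class of {\bf nonevasive} complexes is defined recursively. It contains
the one-point complexes, and it contains $\Delta$ whenever it contains
$\dl_\Delta(v)$ and $\lk_\Delta(v)$ for some vertex $v$ of $\Delta$.
\end{df}

The notion is due to Kahn, Saks and Sturtevant, who proved that every
nonevasive complex is collapsible, \cite[Proposition 1]{KSS}.

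We prove Kozlov's theorem in the stronger form of its journal version
\cite{Ko98}. The statement of \cite{Ko97} is the case $B=\co(x)$. Reversing
the order gives the same result with $x\lor y=\hat 1$ in place of
$x\land y=\hat 0$.

\begin{thm}\label{main}
Let $\cl$ be a finite lattice, let $x\in\bar\cl$, and let
$$\co(x)\subseteq B\subseteq\{y\in\cl\mid x\land y=\hat 0\}.$$
Then $\Delta(\bar\cl\setminus B)$ is nonevasive, and hence collapsible.
\end{thm}

\lead{Note.} We use the original, algorithmic meaning of nonevasiveness,
\cite{KSS}. Let $V\neq\emptyset$ be a finite set containing the vertices of
$\Delta$. An unknown set $\ca\subseteq V$ is examined by questions
``{\it Is $y$ in $\ca$?}'' {\it If some strategy always decides whether
$\ca\in\Delta$ in at most $|V|-1$ questions, then $\Delta$ is nonevasive.}

For completeness we recall why this agrees with Definition~\ref{nev}. If
$|V|=1$, no question is asked, so $V$ is a face just as $\emptyset$ is, and
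$\Delta$ is a point. If $|V|>1$, we may assume that there is a first question,
say about $v$. The rest of the strategy is a strategy of the same kind on
$V\setminus\{v\}$: for $\dl_\Delta(v)$ after ``no'' and, if $v$ is a vertex,
for $\lk_\Delta(v)$ after ``yes''. If $v$ is not a vertex, then
$\Delta=\dl_\Delta(v)$. In both cases induction on $|V|$ applies.

\lead{Proof of Theorem \ref{main}.}
Put $Q=\bar\cl\setminus B$, so that $x\in Q$, and let $\ca\subseteq Q$ be the
unknown set. We ask questions in three rounds. If two incomparable elements of
$\ca$ have been found by the end of the first or the second round, we stop.
Then $\ca$ is not a chain, and a question has been saved, because neither of
these rounds asks about $x$. So we may assume that the elements found in these
rounds form a chain.

\lead{Round 1.} Ask about all $y\in Q$ with $x\land y=\hat 0$. Let $a$ be the
largest element of $\ca\cup\{\hat 0\}$ with $x\land a=\hat 0$. Since $a$ is
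not a complement of $x$, we have $a\lor x\neq\hat 1$.

\lead{Round 2.} Ask about all remaining $y\in Q$ with $y\not\leq a\lor x$. Let
$b$ be the smallest element of $\ca\cup\{\hat 1\}$ with $b\not\leq a\lor x$.

\lead{Round 3.} Ask about all remaining elements of $Q$ except
$$c=(a\lor x)\land b.$$

By the following two claims, these questions number $|Q|-1$ and decide whether
$\ca$ is a chain.

\lead{Claim 1.} {\it The element $c$ lies in $Q$ and is never asked about.}

\lead{Claim 2.} {\it If $\ca\setminus\{c\}$ is a chain, then so is $\ca$.}

\lead{Proof of Claim 1.} We have $x\land b\neq\hat 0$. This is clear for
$b=\hat 1$, and for $b\in\ca$ the equality $x\land b=\hat 0$ would give
$b\leq a\leq a\lor x$. Therefore
$$x\land c=x\land b\neq\hat 0\qquad\text{and}\qquad c\leq a\lor x<\hat 1.$$
The first relation shows that $c\neq\hat 0$, that $c\notin B$, and that
Round~1 omits $c$. The second shows that $c\neq\hat 1$ and that Round~2
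omits~$c$.

\lead{Proof of Claim 2.} Let $y\in\ca\setminus\{c\}$. Either $b=\hat 1$ or
$b\in\ca\setminus\{c\}$, so $y$ is comparable to $b$. If $y\geq b$, then
$y\geq c$. If $y<b$, then $y\leq a\lor x$ by the choice of $b$, and so
$y\leq c$.
\qed

\medskip

This completes the proof of Kozlov's theorem. With a different second round,
the strategy also proves the extension to posets, conjectured in
\cite[Conjecture 2.6]{Ko98} and established in \cite[Corollary 15]{Fa}.

\begin{thm}[Farley]\label{poset}
Let $Q$ be a finite poset and let $x\in Q$. Suppose that
\begin{enumerate}
\item for each $y\in Q$, at least one of $x\land y$ and $x\lor y$ exists;
\item $(x\land z)\lor y$ exists whenever $y<z$, $x\land z$ exists, and
$x\land y$ does not.
\end{enumerate}
Then $\Delta(Q)$ is nonevasive.
\end{thm}

\lead{Proof of Theorem \ref{poset}.}
Let $U$ be the set of those $y\in Q$ for which $x\land y$ exists in $Q$.
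Adjoin to $Q$ new least and greatest elements $\hat 0$ and $\hat 1$. As
before, we stop after the first or the second round if two incomparable
elements of $\ca$ have been found.

\lead{Round 1.} Ask about all of $Q\setminus U$; this omits $x$. Let $a$ be
the largest element of $(\ca\setminus U)\cup\{\hat 0\}$.

For $y\in U\cup\{\hat 1\}$ with $y>a$ put $f(y)=(x\land y)\lor a$. This exists
in $Q$: trivially if $a=\hat 0$, and otherwise by (1) for $y=\hat 1$ and by
(2) for $y\in U$. Clearly $f$ is order-preserving. Since
$x\land y\leq f(y)\leq y$, the meet $x\land f(y)$ exists and equals
$x\land y$. Hence $f(y)\in U$, $f(y)>a$ and $f(f(y))=f(y)$.

\lead{Round 2.} Ask about all $y\in U$ with $y>a$ and $f(y)\neq y$. No value
of $f$ has been asked about so far, so a question is saved if we stop here.
Let $b$ be the smallest element of $\ca$ found in this round, or $\hat 1$ if
there is none.

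\lead{Round 3.} Ask about all remaining elements of $Q$ except $c=f(b)$.

\smallskip

Suppose that $\ca\setminus\{c\}$ is a chain, and let $y$ belong to it. Then
$y$ is comparable to $a$ and to $b$. If $y\leq a$ or $y\geq b$, it is
comparable to $c$, because $a<c\leq b$. If $a<y<b$, then $y\in U$ by the
choice of $a$, and $f(y)=y$ by the choice of $b$, so $y=f(y)\leq f(b)=c$. Thus
$\ca$ is a chain, and the question about $c$ is not needed.
\qed

\end{document}
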